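\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\iQ}{\iint_{Q_T}}

\title{Global Well-posedness of a Two-dimensional Diffuse Interface Model for Two-phase Flows with a Soluble Surfactant and Generic Degenerate Mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

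\begin{document}
\maketitle

\begin{abstract}
We consider the Navier--Stokes--Cahn--Hilliard system for two fluids of different densities and a soluble surfactant in a bounded planar domain, with Flory--Huggins potentials and mobilities that vanish in the pure phases. Only global weak solutions have been known for this problem. We prove that it is globally well-posed for a residual set of degenerate mobilities. Every regular initial datum separated from the pure phases, of any size, generates a global strong solution. This solution is strictly separated on every bounded time interval, and it is the only weak solution that satisfies the energy inequality. Every mobility of the class considered can be moved into the residual set by lowering it in arbitrarily small neighborhoods of the pure phases. The main step is an asymptotic maximum principle for the convective Cahn--Hilliard equation. It rests on entropy and energy identities for a quadratically degenerate limit problem and on a De Giorgi iteration for the gradient energy.
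\end{abstract}

\section{Introduction}

A soluble surfactant collects on the interface between two fluids and changes its tension. In the diffuse interface description of \cite{EDAT}, the fluid mixture and the surfactant are each represented by a phase field. Together with the Abels--Garcke--Gr\"un model for unequal densities \cite{AGG}, this gives the following system, studied by Ouyang, Grasselli and Wu \cite{OGW}:
\begin{align}
&\partial_t(\rho(\phi)\bu)+\dv\big(\bu\otimes(\rho(\phi)\bu+\bJ)\big)-\dv(\nu(\phi)D\bu)+\nabla\pi=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\label{s1}\\
&\dv\bu=0,\qquad \bJ=-\tfrac{\rho_1-\rho_2}{2}\,m_\phi(\phi)\nabla\mu_\phi,\\
&\partial_t\phi+\bu\cdot\nabla\phi=\dv(m_\phi(\phi)\nabla\mu_\phi),\quad
\mu_\phi=-\Delta\phi+\sigma_2\mathcal N(\phi-\overline\phi)+F_\phi'(\phi)+\partial_\phi G(\phi,\psi),\\
&\partial_t\psi+\bu\cdot\nabla\psi=\dv(m_\psi(\psi)\nabla\mu_\psi),\quad
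\mu_\psi=-\beta\Delta\psi+F_\psi'(\psi)+\partial_\psi G(\phi,\psi),
\end{align}
in $\Omega\times(0,\infty)$, with
\begin{align}
&\bu=\mathbf 0,\quad \partial_\bn\phi=\partial_\bn\psi=m_\phi(\phi)\partial_\bn\mu_\phi=m_\psi(\psi)\partial_\bn\mu_\psi=0\quad\text{on }\partial\Omega\times(0,\infty),\\
&(\bu,\phi,\psi)|_{t=0}=(\bu_0,\phi_0,\psi_0)\quad\text{in }\Omega.\label{s6}
\end{align}
Here $\bu$ is the velocity, $D\bu$ its symmetric gradient, $\pi$ the pressure, $\phi\in[-1,1]$ the difference of the volume fractions, and $\psi\in[0,1]$ the surfactant concentration. We omit the mass source that is allowed in \cite{OGW}. The total energy is $E_{\rm tot}=\int_\Omega\frac12\rho(\phi)|\bu|^2+E_{\rm free}$, where
\[
E_{\rm free}(\phi,\psi)=\int_\Omega\Big(\tfrac12|\nabla\phi|^2+\tfrac\beta2|\nabla\psi|^2+\tfrac{\sigma_2}2|\nabla\mathcal N(\phi-\overline\phi)|^2+F_\phi(\phi)+F_\psi(\psi)+G(\phi,\psi)\Big).
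\]

When the mobilities are bounded away from zero, the planar problem is well understood. See \cite{CGGG} for the Cahn--Hilliard equation, \cite{AGGi} for two-phase flows with constant mobility, and \cite{GOW} for the full system \eqref{s1}--\eqref{s6}.

Much less is known for mobilities that vanish in the pure phases. Global weak solutions were constructed by Elliott and Garcke \cite{EG} for the Cahn--Hilliard equation, in \cite{Bo,ADG} for two-phase flows, and in \cite{OGW} for the present system. Their uniqueness and regularity are long-standing open problems even without flow; see \cite{Wu} and the recent account in \cite{CGR}. In one dimension, a sufficiently strong degeneracy keeps solutions away from the degenerate values, by the argument of Bernis and Friedman \cite{BF}. That argument combines an entropy bound with the embedding $H^1\subset C^{1/2}$, which fails in the plane. For the planar thin-film equation with certain mobility exponents below $3$, weak solutions are now known to be H\"older continuous \cite{CFM,GGU}, but this does not give positivity. To our knowledge, large-data global well-posedness of the classical Cahn--Hilliard equation has not been proved in two dimensions for any degenerate mobility.

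The aim of this paper is to prove such a result for the whole system \eqref{s1}--\eqref{s6}. We consider the mobilities that vanish together with their first derivative in the pure phases. We show that for a Baire-generic mobility in this class, all regular separated data have global separated strong solutions, and that weak solutions with such data are unique (Theorem \ref{main}). The result does not decide the question for the particular mobilities $(1-s^2)^k$; see Remark \ref{scope}.

The proof is based on the following mechanism. Suppose that the mobility falls quadratically to a small value $\eps$ at the levels $\pm a$, where $a<1$, and has size $\eps$ beyond them. The entropy estimate shows that the solution exceeds these levels only on a small set. In two dimensions this leaves room for thin spikes. We prove that there are none when $\eps$ is small (Theorem \ref{barrier}). The limit problem $\eps=0$ satisfies exact entropy and energy identities, so no dissipation is lost in the limit. On the other hand, a De Giorgi iteration shows that a spike of fixed height cannot form when this loss is small. A generic mobility contains infinitely many such barriers, accumulating at the pure phases, and every solution is stopped by one of them.

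Several ingredients have precedents. Lemma \ref{bernis} is a low-regularity version of inequalities of Lions and Villani \cite{LV}, Bernis \cite{Be} and Gr\"un \cite{Gr}; see also \cite{GGU}. De Giorgi iterations were used for separation properties in \cite{GGG}, where the singular potential is the driving term. Our uniqueness proof uses a relative energy, as in \cite{BEHL} for non-degenerate mobility, and ends with Yudovich's argument \cite{Y}.

\textit{Plan of this paper.} Section \ref{sec2} contains the assumptions and the main results. Theorem \ref{barrier} is proved in Section \ref{sec3} and Theorem \ref{main} in Section \ref{sec4}. The Appendices contain the chain rules and the weighted inequalities used in Section \ref{sec3}.

\section{Main Results}\label{sec2}

\subsection{Preliminaries.}
Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary, and $Q_T=\Omega\times(0,T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. We set
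\[
V=H^1(\Omega),\qquad W=\{g\in H^2(\Omega):\partial_\bn g=0\}.
\]
The mean of $g$ is $\overline g$, and $\mathcal N$ is the inverse of the Neumann operator $-\Delta$ on functions of mean zero. The closures of the solenoidal test fields in $L^2$ and $H^1$ are $\bm L^2_\sigma$ and $\bm H^1_\sigma$. We use the spaces
\begin{gather*}
\mathcal U_T=L^\infty(0,T;\bm L^2_\sigma)\cap L^2(0,T;\bm H^1_\sigma),\qquad
\mathcal F_T=L^\infty(0,T;V)\cap L^2(0,T;W),\\
\mathcal X_T=L^2(0,T;W\cap H^3)\cap H^1(0,T;V^*)\subset C([0,T];V).
\end{gather*}
By elliptic regularity and interpolation, for $g\in W$ and $g\in W\cap H^3$ respectively,
\begin{gather}
\|\nabla g\|_4^2\le C\|\nabla g\|\,\|\Delta g\|,\label{gn1}\\
\|\nabla g\|_6\le C\|\nabla g\|^{2/3}\|\nabla\Delta g\|^{1/3},\qquad
\|D^2g\|_3\le C\|\nabla g\|^{1/3}\|\nabla\Delta g\|^{2/3}.\label{gn2}
\end{gather}
In particular, $\mathcal U_T\subset L^4(Q_T)$, and $\nabla g\in L^4(Q_T)$ for $g\in\mathcal F_T$.

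\subsection{Basic assumptions.}
Let
\[
\mathcal M=\big\{m\in C^1([-1,1])\cap C^\infty((-1,1)):\ m>0\text{ in }(-1,1),\ m(\pm1)=m'(\pm1)=0\big\}.
\]
We give $\mathcal M$ the topology of convergence in $C^1([-1,1])$ and in $C^\infty$ on compact subintervals of $(-1,1)$. It is a $G_\delta$ subset of a Fr\'echet space, hence a Baire space. It contains $(1-s^2)^k$ for every $k>1$. We assume the following.
\begin{itemize}
\item[$(\mathbf{H0})$] $\rho(s)=\frac{\rho_1-\rho_2}2s+\frac{\rho_1+\rho_2}2$, where $\rho_1,\rho_2>0$. Moreover, $\beta>0$ and $\sigma_2\ge0$.
\item[$(\mathbf{H1})$] $G\in C^3(\R^2)$ is bounded together with its derivatives, and for some $\theta_1,\theta_2>0$,
\begin{align*}
F_\phi(s)&=\tfrac{\theta_1}2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big],\\
F_\psi(s)&=\tfrac{\theta_2}2\big[s\ln s+(1-s)\ln(1-s)+\ln2\big].
\end{align*}
The concave parts of the Flory--Huggins potentials are included in $G$.
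\item[$(\mathbf{H2})$] $\nu\in C^1([-1,1])$ is positive.
\item[$(\mathbf{H3})$] $m_\phi$ and $\check m_\psi(s):=m_\psi(\frac{1+s}2)$ belong to $\mathcal M$.
\end{itemize}
Initial data are called \emph{admissible} if
\[
\bu_0\in\bm H^1_\sigma,\qquad \phi_0,\psi_0\in W\cap H^3,\qquad -1<\phi_0<1,\quad 0<\psi_0<1\ \text{ on }\overline\Omega.
\]
We also write $\varphi=(\varphi_1,\varphi_2)=(\phi,\psi)$, and correspondingly $m_i$, $F_i$, $\mu_i$. We put $\beta_1=1$, $\beta_2=\beta$ and
\begin{gather*}
A_1z=-\Delta z+\sigma_2\mathcal N(z-\overline z),\qquad A_2z=-\beta\Delta z,\\
g_1=\partial_\phi G(\varphi)+\sigma_2\mathcal N(\phi-\overline\phi),\qquad g_2=\partial_\psi G(\varphi).
\end{gather*}

\subsection{Statement of results.}
The first definition is that of \cite{OGW}, with the energy inequality included. Such solutions exist under $(\mathbf{H0})$--$(\mathbf{H3})$ by the results of that paper.

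\begin{definition}\label{weak}
A \emph{weak solution} on $[0,T]$ consists of $\bu\in\mathcal U_T$, $\varphi\in\mathcal F_T^2$ with values in $[-1,1]\times[0,1]$, and $\bJ_i=\sqrt{m_i(\varphi_i)}\,\widehat\bJ_i$ with $\widehat\bJ_i\in L^2(Q_T)$, with the following properties.
\begin{itemize}
\item[(a)] $\bu$ and $\varphi$ are weakly continuous in $\bm L^2_\sigma$ and $V^2$, and take the initial data.
\item[(b)] Equation \eqref{s1} holds against solenoidal test fields, with $\bJ=-\frac{\rho_1-\rho_2}2\bJ_1$ and right-hand side $\sum_i(A_i\varphi_i)\nabla\varphi_i$.
\item[(c)] $\langle\partial_t\varphi_i,\zeta\rangle+(\bu\cdot\nabla\varphi_i,\zeta)=-(\bJ_i,\nabla\zeta)$ for all $\zeta\in V$ and almost all $t$.
\item[(d)] For all $\bm\eta\in L^2(0,T;H^1)\cap L^\infty(Q_T)$ with $\bm\eta\cdot\bn=0$,
\[
\iQ\bJ_i\cdot\bm\eta=\iQ\beta_i\Delta\varphi_i\dv(m_i(\varphi_i)\bm\eta)+\iQ\big((m_iF_i'')(\varphi_i)\nabla\varphi_i+m_i(\varphi_i)\nabla g_i\big)\cdot\bm\eta.
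\]
\item[(e)] $E_{\rm tot}(t)+\iint_{Q_t}\big(\nu(\phi)|D\bu|^2+|\widehat\bJ_1|^2+|\widehat\bJ_2|^2\big)\le E_{\rm tot}(0)$ for all $t\in[0,T]$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{strong solution} on $[0,T]$ satisfies \eqref{s1}--\eqref{s6} almost everywhere, with
\begin{gather*}
\bu\in L^\infty(0,T;\bm H^1_\sigma)\cap L^2(0,T;H^2)\cap H^1(0,T;\bm L^2_\sigma),\\
\varphi_i\in L^\infty(0,T;W)\cap H^1(0,T;V),\qquad \mu_i\in\mathcal F_T.
\end{gather*}
Then $\varphi$ is continuous on $\overline{Q_T}$. The solution is \emph{separated} if for some $\delta>0$,
\[
|\phi|\le1-\delta,\qquad \delta\le\psi\le1-\delta\qquad\text{on }\overline{Q_T}.
\]
\end{definition}

For a separated strong solution, elliptic regularity gives $\varphi_i\in L^\infty(0,T;H^3)$ and $\mu_i\in L^2(0,T;H^3)$. Hence $\nabla\mu_i\in L^4(0,T;L^\infty)$ by Agmon's inequality. Such a solution is a weak solution, with equality in (e).

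Our main result is the following.

\begin{theorem}\label{main}
There is a residual set $\mathcal G\subset\mathcal M$, depending only on $\Omega$, with the following properties. Assume $(\mathbf{H0})$--$(\mathbf{H3})$ with $m_\phi,\check m_\psi\in\mathcal G$, and let the initial data be admissible.
\begin{itemize}
\item[\rm(i)] Problem \eqref{s1}--\eqref{s6} has a solution on $[0,\infty)$ that is a separated strong solution on $[0,T]$ for every $T>0$.
\item[\rm(ii)] Every weak solution with the same initial data coincides with this solution.
\end{itemize}
Moreover, for every $m_*\in\mathcal M$ and $r\in(0,1)$ there is $m\in\mathcal G$ with $m\le m_*$ on $[-1,1]$ and $m=m_*$ on $[-r,r]$.
\end{theorem}

The main step concerns a scalar equation. Given a bounded continuous $m>0$, a field $\bv\in\mathcal U_T$ and $f\in\mathcal F_T$, we look for $h\in\mathcal X_T$ such that
\begin{equation}\label{sc}
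\langle\partial_th,\zeta\rangle+(\bv\cdot\nabla h,\zeta)=(\bj,\nabla\zeta)\quad\forall\,\zeta\in V,\qquad \bj=m(h)\nabla(\Delta h-f),
\end{equation}
for almost all $t$. This equation has no maximum principle, but it obeys one asymptotically.

\begin{theorem}\label{barrier}
Let $0<a_0<a<b$ and $T,K,\Lambda>0$, and put $d(s)=(a^2-s^2)_+$. Let $m_l:\R\to(0,\infty)$, $l\ge1$, be $\Lambda$-Lipschitz and converge uniformly to a function $m_0$. Suppose that, for some positive numbers $\eps_l\to0$,
\begin{equation}\label{hyp}
\Lambda^{-1}d^2\le m_0\le\Lambda d^2,\qquad m_l\ge\eps_l\ \text{ on }\R,\qquad m_l(s)\le\Lambda\eps_l\ \text{ for }|s|\ge a.
\end{equation}
Let $h_l\in\mathcal X_T$ solve \eqref{sc} with $m_l,\bv_l,f_l$, where
\[
\|\bv_l\|_{\mathcal U_T}+\|f_l\|_{\mathcal F_T}+\|h_l(0)\|_W\le K,\qquad |h_l(0)|\le a_0.
\]
Then $\|h_l\|_{L^\infty(Q_T)}\le b$ for all sufficiently large $l$.
\end{theorem}

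\begin{remark}
The set $\mathcal G$ does not depend on the data or on the physical parameters. The last assertion of Theorem \ref{main} shows that it contains mobilities vanishing at $\pm1$ as fast as one likes. It also contains mobilities equal to $1-s^2$ on any given compact subinterval of $(-1,1)$. Taking $G$ independent of $\psi$ and $\psi_0\equiv\frac12$ gives the corresponding result for the Abels--Garcke--Gr\"un model.
\end{remark}

\begin{remark}\label{scope}
We do not know whether $(1-s^2)^k$ belongs to $\mathcal G$ for any $k$. The mobilities that we construct have a lacunary sequence of steep drops near $\pm1$, whose depths come from a compactness argument. The separation constant $\delta$ depends on $T$, and the initial data must be separated.
\end{remark}

We use the following special case of the two-dimensional existence theorem of Grasselli, Ouyang and Wu. The mass source $\sigma_1(\overline\phi-c)$ in their system vanishes for $c=\overline{\phi_0}$.

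\begin{proposition}[\cite{GOW}]\label{nondeg}
Assume $(\mathbf{H0})$--$(\mathbf{H2})$. Let $m_\phi,m_\psi\in BUC^2(\R)$ be bounded below by positive constants. Then, for admissible data, problem \eqref{s1}--\eqref{s6} has a strong solution on $[0,T]$ for every $T>0$.
\end{proposition}

\section{Proof of Theorem \ref{barrier}: an Asymptotic Maximum Principle}\label{sec3}

It suffices to show that every subsequence has a further subsequence along which the conclusion holds. We therefore pass to subsequences freely. Constants $C$ do not depend on $l$.

\subsection{Uniform estimates and the limit problem.}
Put
\[
Z_l=\sqrt{m_l(h_l)}\,\nabla\Delta h_l,\qquad S_l(s)=\int_0^s\frac{s-y}{m_l(y)}\,dy.
\]
Define $S_0$ in the same way from $m_0$, with values in $[0,\infty]$. By \eqref{hyp}, $S_0(s)<\infty$ if and only if $|s|<a$. Lemma \ref{chain} gives, for $t\in[0,T]$,
\begin{align}
\int_\Omega S_l(h_l(t))+\iint_{Q_t}|\Delta h_l|^2&=\int_\Omega S_l(h_l(0))+\iint_{Q_t}f_l\Delta h_l,\label{ent}\\
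\tfrac12\|\nabla h_l(t)\|^2+\iint_{Q_t}|Z_l|^2&=\tfrac12\|\nabla h_l(0)\|^2-\iint_{Q_t}\nabla\bv_l:\nabla h_l\otimes\nabla h_l\notag\\
&\quad+\iint_{Q_t}\sqrt{m_l(h_l)}\,\nabla f_l\cdot Z_l.\label{en}
\end{align}
Since $S_l\to S_0$ uniformly on $[-a_0,a_0]$, identity \eqref{ent} bounds $\Delta h_l$ in $L^2(Q_T)$ and $S_l(h_l)$ in $L^\infty(0,T;L^1)$. By \eqref{gn1}, the convective term in \eqref{en} is then at most $C\sup_t\|\nabla h_l\|$. The mean of $h_l$ is conserved. Thus $h_l$ is bounded in $\mathcal F_T$, $Z_l$ is bounded in $L^2(Q_T)$, and $\partial_th_l$ is bounded in $L^2(0,T;V^*)$.

By the Aubin--Lions--Simon lemma we may assume that
\begin{gather*}
h_l\to h\ \text{ in }C([0,T];L^2)\cap L^2(0,T;V)\text{ and a.e.},\qquad h_l(0)\to h(0)\ \text{ in }V\cap C(\overline\Omega),\\
h_l\rightharpoonup h,\ f_l\rightharpoonup f\ \text{ in }L^2(0,T;W),\qquad
\bv_l\rightharpoonup\bv\ \text{ in }L^2(0,T;\bm H^1_\sigma),\qquad Z_l\rightharpoonup Z\ \text{ in }L^2(Q_T),
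\end{gather*}
where $h,f\in\mathcal F_T$ and $\bv\in\mathcal U_T$. Fatou's lemma gives $\liminf S_l(s_l)\ge S_0(s)$ whenever $s_l\to s$. Hence
\begin{equation}\label{fatou}
\int_\Omega S_0(h(t))\le\liminf_{l\to\infty}\int_\Omega S_l(h_l(t))\le C\qquad\forall\,t\in[0,T].
\end{equation}
In particular, $|h(t)|<a$ almost everywhere, for every $t$. We set $Y=Z/\sqrt{m_0(h)}$, so that $d(h)Y\in L^2(Q_T)$. The limit $h$ satisfies the first equation in \eqref{sc} with
\begin{equation}\label{flux}
\bj=m_0(h)(Y-\nabla f),\qquad |\bj|\le C\,d(h)\,(|Z|+|\nabla f|).
\end{equation}

Let $\chi\in C_c^\infty(-a,a)$. Then $\chi(h_l)/\sqrt{m_l(h_l)}$ converges boundedly and almost everywhere. We can therefore pass to the limit in the product rule for $\chi(h_l)\Delta h_l$. This gives
\begin{equation}\label{Y}
\chi(h)\Delta h\in W^{1,4/3}(\Omega),\qquad \nabla(\chi(h)\Delta h)=\chi(h)Y+\chi'(h)\Delta h\,\nabla h,
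\end{equation}
for almost all $t$. The exceptional set of times can be chosen independent of $\chi$, by taking a countable family of cutoffs and using the product rule. Lemma \ref{bernis}, integrated in time, now yields
\begin{equation}\label{L2}
\frac{|\nabla h|^2}{d(h)},\quad |\nabla h|\,|D^2h|,\quad \frac{|\nabla h|^3}{d(h)}\ \in L^2(Q_T).
\end{equation}

\subsection{Absence of anomalous dissipation.}\label{sec32}
For small $\delta>0$, choose $\chi_\delta\in C_c^\infty(-a,a)$ with $0\le\chi_\delta\le1$, such that $\chi_\delta=0$ where $d\le\delta$, $\chi_\delta=1$ where $d\ge2\delta$, and
\begin{equation}\label{cut}
d\,|\chi_\delta'|+d^2|\chi_\delta''|\le C\,\mathbf 1_{\{d\le2\delta\}}.
\end{equation}
The set $B_\delta=\{d(h)\le2\delta\}\subset Q_T$ has measure tending to zero as $\delta\to0$.

\begin{lemma}\label{noanom}
As $l\to\infty$, we have $\nabla h_l\to\nabla h$ in $L^4(Q_T)$ and
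\begin{equation}\label{key}
\eps_l\iQ|\nabla\Delta h_l|^2\to0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the entropy identity.} Let $S^\delta(s)=\int_0^s(s-y)\chi_\delta(y)/m_0(y)\,dy$. By Lemma \ref{chain}(a), \eqref{flux} and \eqref{Y},
\begin{align*}
\Big[\int_\Omega S^\delta(h)\Big]_0^T&=\iQ\chi_\delta(h)\nabla h\cdot(Y-\nabla f)\\
&=-\iQ\Big(\chi_\delta(h)|\Delta h|^2+\chi_\delta'(h)|\nabla h|^2\Delta h+\chi_\delta(h)\nabla h\cdot\nabla f\Big).
\end{align*}
By \eqref{cut} and \eqref{L2}, the middle term tends to zero with $\delta$. Also $0\le S^\delta\le S_0$ and $S^\delta\to S_0$ on $(-a,a)$. Dominated convergence gives
\[
\int_\Omega S_0(h(T))+\iQ|\Delta h|^2=\int_\Omega S_0(h(0))-\iQ\nabla f\cdot\nabla h.
\]
The right-hand side is the limit of the right-hand side of \eqref{ent} at $t=T$. By \eqref{fatou}, it follows that $\limsup\iQ|\Delta h_l|^2\le\iQ|\Delta h|^2$. Together with \eqref{gn1}, this proves
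\begin{equation}\label{strong}
\Delta h_l\to\Delta h\ \text{ in }L^2(Q_T),\qquad \nabla h_l\to\nabla h\ \text{ in }L^4(Q_T).
\end{equation}

\emph{Step 2: the energy identity.} Let $k=\int_0^h\chi_\delta(y)\,dy$. Then $\partial_\bn k=0$ and $\Delta k=\chi_\delta(h)\Delta h+\chi_\delta'(h)|\nabla h|^2$. By \eqref{Y} and \eqref{L2}, we have $\nabla\Delta k\in L^2(Q_T)$ and $\nabla h\in L^6(Q_T)$. So Lemma \ref{chain}(b) applies to $k$. Moreover, \eqref{flux} and \eqref{cut} give
\[
|\bj|\,\big|\nabla(\chi_\delta(h)\Delta k)-\chi_\delta(h)^2Y\big|\le C\,\mathbf 1_{B_\delta}\,(|Z|+|\nabla f|)\Big(|\nabla h||D^2h|+\frac{|\nabla h|^3}{d(h)}\Big).
\]
By \eqref{L2}, the integral of the right-hand side tends to zero with $\delta$. In the limit we obtain
\begin{equation}\label{en0}
\tfrac12\|\nabla h(T)\|^2+\iQ|Z|^2=\tfrac12\|\nabla h(0)\|^2-\iQ\nabla\bv:\nabla h\otimes\nabla h+\iQ\sqrt{m_0(h)}\,\nabla f\cdot Z.
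\end{equation}

\emph{Step 3: strong convergence of $Z_l$.} We claim that the right-hand side of \eqref{en} at $t=T$ converges to that of \eqref{en0}. For the convective term this follows from \eqref{strong}. In the last term, $f_l$ can be replaced by $f$, because
\[
\iQ\sqrt{m_l(h_l)}\,\nabla(f_l-f)\cdot Z_l=-\iQ\dv\big(m_l(h_l)\nabla(f_l-f)\big)\Delta h_l\to0.
\]
Indeed, the field $m_l(h_l)\nabla(f_l-f)$ tends weakly to zero. Its divergence is bounded in $L^2(Q_T)$, so it also tends weakly to zero, while $\Delta h_l$ converges strongly. Finally, $\sqrt{m_l(h_l)}\,\nabla f$ converges strongly in $L^2(Q_T)$. This proves the claim.

Since $\|\nabla h(T)\|\le\liminf\|\nabla h_l(T)\|$, we conclude that $Z_l\to Z$ strongly in $L^2(Q_T)$. Now
\[
\eps_l|\nabla\Delta h_l|^2=\frac{\eps_l}{m_l(h_l)}\,|Z_l|^2.
\]
The first factor is at most $1$. It tends to zero almost everywhere, because $m_0(h)>0$ almost everywhere. This gives \eqref{key}.
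\end{proof}

\subsection{De Giorgi iteration.}
We prove the bound $h_l\le b$; the bound $h_l\ge-b$ is obtained in the same way. In this subsection we drop the index $l$, so $h,m,\eps,f,\bv,\bj$ refer to the $l$-th solution.

For $n\ge0$, let
\[
s_n=b-2^{-n}(b-a),\qquad E_n=\{h>s_n\}\subset Q_T.
\]
Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$. Put
\[
\eta_n(s)=\eta\Big(\frac{s-s_n}{s_{n+1}-s_n}\Big),\qquad k_n=\int_{-\infty}^h\eta_n(y)\,dy,\qquad k_{-1}=h,
\]
and define
\[
U_n=\sup_{[0,T]}\|\nabla k_n\|^2+\iQ\big(|\Delta k_n|^2+\eps|\nabla\Delta k_n|^2\big).
\]
Fix $n\ge0$ and write $k=k_n$, $g=k_{n-1}$. We have $k(0)=0$ and $\|\nabla g\|\le\|\nabla h\|\le C$. On $E_n$, the difference $g-h$ is constant and $\eps\le m(h)\le\Lambda\eps$. Outside $E_n$, the functions $k$, $\eta_n(h)$ and their derivatives vanish.

First apply Lemma \ref{chain}(a) with $S''=\eta_n^2/m$ and $S=0$ on $(-\infty,s_n]$. Since $S\ge0$ and $S(h(0))=0$,
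\[
0\le\iQ\eta_n(h)^2\,\nabla h\cdot\nabla(\Delta h-f).
\]
We integrate by parts and use $\Delta k=\eta_n(h)\Delta h+\eta_n'(h)|\nabla h|^2$. As $\nabla f$ is bounded in $L^4(Q_T)$, we obtain
\begin{equation}\label{dg1}
\iQ|\Delta k|^2\le\iQ\big(\eta_n'(h)^2|\nabla h|^4-\eta_n(h)^2\nabla h\cdot\nabla f\big)\le C^{n+1}\Big(\iint_{E_n}|\nabla g|^4+|E_n|^{1/2}\Big).
\end{equation}

Next we apply Lemma \ref{chain}(b) to $k$. Set $\Gamma=|\nabla g||D^2g|+|\nabla g|^3$. Then
\[
|\eta_n(h)\nabla\Delta h-\nabla\Delta k|+|\eta_n'(h)\,\Delta k\,\nabla h|\le C^{n+1}\Gamma\,\mathbf 1_{E_n}.
\]
Young's inequality therefore gives
\[
-\bj\cdot\nabla(\eta_n(h)\Delta k)\le-\tfrac\eps2|\nabla\Delta k|^2+C^{n+1}\eps\big(\Gamma^2+\Gamma|\nabla\Delta g|+|\nabla f|^2\big)\mathbf 1_{E_n}.
\]
By \eqref{gn2} and $\|\nabla g\|\le C$, we have $\|\Gamma\|\le C\|\nabla g\|\|\nabla\Delta g\|$. By \eqref{gn1}, the convective term satisfies
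\[
\iQ|\nabla\bv||\nabla k|^2\le\tfrac18\sup_{[0,T]}\|\nabla k\|^2+C\iQ|\Delta k|^2.
\]
Combining these estimates with \eqref{dg1}, we find
\begin{equation}\label{dg2}
U_n\le C^{n+1}\Big(\sup_{[0,T]}\|\nabla g\|\cdot\eps\iQ|\nabla\Delta g|^2+\iint_{E_n}|\nabla g|^4+|E_n|^{1/2}\Big).
\end{equation}

For $n=0$ we have $g=h$. The limit function of Section \ref{sec32} is smaller than $a$ almost everywhere, so $|E_0|\to0$ as $l\to\infty$. Lemma \ref{noanom} and \eqref{dg2} then show that $U_0\to0$.

Now let $n\ge1$. By conservation of mass,
\[
(a-a_0)|\Omega|\le\int_\Omega(a-h(t))\le C\,|\{h(t)\le a\}|^{1/2}.
\]
Hence $g(t)$ vanishes on a set whose measure is bounded below, and $\|g\|_6\le C\|\nabla g\|$. Since $g\ge c\,2^{-n}$ on $E_n$, we get $|E_n|\le C^nU_{n-1}^3$. By \eqref{gn1} and $\|\nabla g\|\le C$, we also have $\iQ|\nabla g|^4\le CU_{n-1}^{3/2}$. Thus \eqref{dg2} becomes
\[
U_n\le C^{n+1}U_{n-1}^{3/2},\qquad n\ge1,
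\]
with $C$ independent of $l$ and $n$. For large $l$, $U_0$ is so small that this recursion forces $U_n\to0$ faster than any geometric sequence. Then $|E_n|\to0$, so $h\le b$ almost everywhere. This proves Theorem \ref{barrier}. \qed

\section{Proof of Theorem \ref{main}: Generic Global Well-posedness}\label{sec4}

\subsection{Construction of the residual set.}
\begin{definition}\label{defbar}
Let $m\in\mathcal M$ and let $N\ge2$ be an integer. A number $b\in(1-\frac1N,1)$ is an \emph{$N$-barrier} for $m$ if the following holds. Whenever $T\le N$ and $h\in\mathcal X_T$ solves \eqref{sc} with $|h|\le b$ and
\begin{equation}\label{class}
\|h(0)\|_W\le N,\qquad |h(0)|\le1-\tfrac1N,\qquad \|\bv\|_{\mathcal U_T}\le N,\qquad \|f\|_{\mathcal F_T}\le N(1-b)^{-2},
\end{equation}
we have $\|h\|_{L^\infty(Q_T)}<b$.
\end{definition}

This property depends only on the restriction of $m$ to $[-b,b]$. Let $\mathcal B_N$ be the set of all $m\in\mathcal M$ that have an $N$-barrier, and put $\mathcal G=\bigcap_{N\ge2}\mathcal B_N$.

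\begin{lemma}\label{dense}
Let $m\in\mathcal M$, $N\ge2$, $r\in(0,1)$ and $\lambda>0$. There is $\widetilde m$ in the interior of $\mathcal B_N$ such that
\[
\widetilde m\le m,\qquad \widetilde m=m\ \text{ on }[-r,r],\qquad \|\widetilde m-m\|_{C^1([-1,1])}<\lambda.
\]
\end{lemma}

\begin{proof}
Take $\tau\in(0,\frac18)$ with $1-3\tau>\max\{r,1-\frac1N\}$. Put $a=1-\tau$, $b=1-\frac\tau2$ and $d(s)=(a^2-s^2)_+$. Choose $\theta\in C_c^\infty(-a,a)$ with $0\le\theta\le1$, $\theta=1$ for $|s|\le1-3\tau$, and $|\theta'|\le1/\tau$. For $\eps\in(0,\frac12)$, set
\[
m^\eps=\big[\theta+(1-\theta)\big(\eps+d^2e^{-\eps/d}\big)\big]\,m,
\]
where $d^2e^{-\eps/d}$ means $0$ when $d=0$.

The bracket is smooth, takes values in $[\eps,1]$, and has derivative bounded by $C/\tau$. Hence $m^\eps\in\mathcal M$, $m^\eps\le m$, and $m^\eps=m$ on $[-r,r]$. Since $m(\pm1)=0$,
\[
\|m^\eps-m\|_{C^1([-1,1])}\le C\sup_{|s|\ge1-3\tau}|m'(s)|.
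\]
We fix $\tau$ so that the right-hand side is smaller than $\lambda$.

We claim that, for small $\eps$, the number $b$ is an $N$-barrier for every $\widehat m\in\mathcal M$ with $\|\widehat m-m^\eps\|_{C^1([-b,b])}<\eps^2$. The lemma then follows with $\widetilde m=m^\eps$.

Suppose the claim is false. Then there are $\eps_l\to0$, corresponding mobilities $\widehat m_l$, and solutions $h_l$ on intervals $[0,T_l]\subset[0,N]$ that satisfy \eqref{class} and $\|h_l\|_{L^\infty(Q_{T_l})}=b$. Extend $\widehat m_l|_{[-b,b]}$ to $\R$ by constants. Extend $\bv_l$ and $f_l$ by zero for $t>T_l$. Continue $h_l$ up to time $N$ as a solution of \eqref{sc}. This is possible by the Faedo--Galerkin method for a positive mobility \cite{EG}, and it gives $h_l\in\mathcal X_N$.

The extended mobilities are uniformly Lipschitz and converge uniformly to $m_0=[\theta+(1-\theta)d^2]m$, extended by zero. For large $l$ they satisfy \eqref{hyp}, with $\frac12\eps_l\min_{[-b,b]}m$ in place of $\eps_l$. Theorem \ref{barrier} gives $|h_l|\le(a+b)/2<b$ for large $l$, a contradiction.
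\end{proof}

By Lemma \ref{dense}, each $\mathcal B_N$ has dense interior. Therefore $\mathcal G$ is residual.

For the last assertion of Theorem \ref{main}, start from $m^{(1)}=m_*$ and $r_1=r$. Given $m^{(N-1)}$ and $r_{N-1}$, Lemma \ref{dense} with $\lambda=2^{-N}$ provides $m^{(N)}$ with an $N$-barrier $b_N$. Put $r_N=\max\{r_{N-1},b_N\}$. The sequence $m^{(N)}$ is nonincreasing and converges in $C^1([-1,1])$. Its limit $m$ equals $m^{(N)}$ on $[-r_N,r_N]$, and $r_N\to1$. Thus $m\in\mathcal M$, and $m$ retains all the barriers $b_N$. Hence $m\in\mathcal G$.

\subsection{Existence of a separated strong solution.}
Fix $T>0$. We first derive estimates for any separated strong solution on an interval $[0,T']\subset[0,T]$. The energy identity and Korn's inequality bound $\bu$ in $\mathcal U_{T'}$ and $\varphi$ in $L^\infty(0,T';V)$. Let $S_i\ge0$ satisfy $S_i''=1/m_i$ in the open physical interval. Testing with $S_i'(\varphi_i)$ gives
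\[
\frac{d}{dt}\int_\Omega S_i(\varphi_i)+\beta_i\|\Delta\varphi_i\|^2+\int_\Omega F_i''(\varphi_i)|\nabla\varphi_i|^2=(g_i,\Delta\varphi_i).
\]
Here $F_i''\ge0$, $\|g_i\|\le C$, and the initial entropy is finite. Consequently,
\begin{equation}\label{apriori}
\|\bu\|_{\mathcal U_{T'}}+\|\phi\|_{\mathcal F_{T'}}+\|\psi\|_{\mathcal F_{T'}}\le C_0,
\end{equation}
where $C_0$ depends neither on $T'$ nor on the separation constant.

The function $h_1=\phi$ solves \eqref{sc} with $m_\phi$, $\bv=\bu$ and $f_1=F_1'(\phi)+g_1$. The function $h_2=2\psi-1$, in the time variable $\beta t$, solves \eqref{sc} with $\check m_\psi$, $\bv=\bu/\beta$ and $f_2=2(F_2'(\psi)+g_2)/\beta$. If $|h_i|\le b<1$, then $(\mathbf{H1})$, \eqref{gn1} and \eqref{apriori} bound $f_i$ in the corresponding space $\mathcal F$ by $C_1(1-b)^{-2}$, with $C_1$ independent of $b$.

We can therefore choose $N\ge\max\{T,\beta T\}$, depending only on $T$, the data and the coefficients, so that \eqref{class} holds for $h_i$ whenever $|h_i|\le b$. Let $b_1$ and $b_2$ be $N$-barriers for $m_\phi$ and $\check m_\psi$.

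Modify $m_\phi$ outside $[-b_1,b_1]$ and $\check m_\psi$ outside $[-b_2,b_2]$ so that Proposition \ref{nondeg} applies. Take a strong solution of the modified problem on $[0,T]$. Let $T'$ be the largest time in $[0,T]$ such that
\[
|\phi|\le b_1,\qquad |2\psi-1|\le b_2\qquad\text{on }\overline{Q_{T'}}.
\]
By continuity, $T'>0$. On $[0,T']$ we have a separated strong solution of the original problem. By Definition \ref{defbar}, both inequalities are strict on $\overline{Q_{T'}}$. Hence $T'=T$.

By the uniqueness proved next, the solutions obtained for different $T$ agree. This proves (i).

\subsection{Uniqueness of weak solutions.}
Let $(\bu,\varphi,\bJ_1,\bJ_2)$ be a weak solution on $[0,T]$. Let $(\bU,\Phi)$ be a separated strong solution with the same data, and denote its chemical potentials by $M_i$. A tilde marks quantities evaluated on the strong solution; for example, $\widetilde\bJ_i=\widetilde m_i\nabla M_i$. Put $P(\varphi)=F_1(\varphi_1)+F_2(\varphi_2)+G(\varphi)$ and
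\[
\bw=\bu-\bU,\qquad z=\varphi-\Phi,\qquad Z_i=\widehat\bJ_i-\sqrt{m_i}\,\nabla M_i,\qquad L_i=A_iz_i+\sum_j\partial_i\partial_jP(\Phi)z_j.
\]
Note that $L_i\in L^2(Q_T)$. Define
\[
\mathcal E=\int_\Omega\tfrac12\rho(\phi)|\bw|^2+E_{\rm free}(\varphi)-E_{\rm free}(\Phi)-\sum_i(M_i,z_i),\qquad \mathcal R=\|\bw\|^2+\|z\|_V^2.
\]
Since the $F_i$ are convex, $\mathcal E+C\|z\|^2\ge c\,\mathcal R$. Below, $\ell$ denotes various functions in $L^1(0,T)$, and $\gamma>0$ is a small number.

\emph{Step 1: the relative energy inequality.} We have
\[
\frac d{dt}\Big(E_{\rm free}(\Phi)+\sum_i(M_i,z_i)\Big)=\sum_i\big(\langle\partial_t\varphi_i,M_i\rangle+(\partial_t\Phi_i,L_i)\big).
\]
We test the weak momentum equation with $\bU$, the equation $\partial_t\rho+\dv(\rho\bu+\bJ)=0$ with $\frac12|\bU|^2$, and the strong momentum equation with $\bw$. These tests are justified by density, since $\bu,\nabla\varphi,\nabla\bU\in L^4(Q_T)$ and $\bJ,\Delta\varphi,\partial_t\bU\in L^2(Q_T)$. Together with Definition \ref{weak}(c) and (e), they give
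\begin{equation}\label{rel}
\mathcal E(t)+\iint_{Q_t}\nu(\phi)|D\bw|^2\le\int_0^t\Big(I_1+I_2+\sum_iI_{3,i}\Big),
\end{equation}
where
\begin{align*}
I_1&=-\big((\rho-\widetilde\rho)\partial_t\bU+((\rho\bu-\widetilde\rho\,\bU+\bJ-\widetilde\bJ)\cdot\nabla)\bU,\bw\big)-\big((\nu-\widetilde\nu)D\bU,D\bw\big),\\
I_2&=\sum_i\big((\bw\cdot\nabla z_i,M_i)-(\bU\cdot\nabla z_i,A_iz_i)\big),\\
I_{3,i}&=-\|\widehat\bJ_i\|^2+(\bJ_i,\nabla M_i)-(L_i,\dv\widetilde\bJ_i).
\end{align*}
The remaining transport terms add up to $\int_\Omega\bU\cdot\nabla\big(P(\Phi)+\sum_j\partial_jP(\Phi)z_j\big)=0$.

\emph{Step 2: the terms $I_1$ and $I_2$.} Since $\bJ_i-\widetilde\bJ_i=\sqrt{m_i}\,Z_i+(m_i-\widetilde m_i)\nabla M_i$,
\[
\|\bJ_i-\widetilde\bJ_i\|^2\le C\|Z_i\|^2+\ell\,\mathcal R.
\]
H\"older's, Ladyzhenskaya's and Young's inequalities give
\[
I_1\le\gamma\big(\|\nabla\bw\|^2+\|\bJ-\widetilde\bJ\|^2\big)+C_\gamma\big(1+\|\partial_t\bU\|^2+\|\nabla\bU\|_4^4\big)\mathcal R.
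\]
Integration by parts gives
\[
I_2\le\ell\,\mathcal R+C\int_\Omega|\nabla\bU||\nabla z|^2.
\]
The difference of the phase-field equations gives
\[
\frac12\frac d{dt}\|z_i\|^2=-(\bw\cdot\nabla\Phi_i,z_i)-(\bJ_i-\widetilde\bJ_i,\nabla z_i)\le\gamma\|Z_i\|^2+\ell\,\mathcal R.
\]

\emph{Step 3: the degenerate terms.} Let $\chi_i$ be a smooth cutoff, compactly supported in the open physical interval and equal to $1$ near the range of $\Phi_i$. Write $\chi=\chi_i(\varphi_i)$. Where $\varphi_i\in\operatorname{supp}\chi_i$, the function $\mu_i=A_i\varphi_i+\partial_iP(\varphi)$ is well defined, and $|\mu_i-M_i-L_i|\le C|z|^2$.

We use Definition \ref{weak}(d) with $\bm\eta=\chi\widetilde\bJ_i/m_i$, multiplied by indicators of sets of times on which this field is bounded. For almost all $t$ it follows that
\[
-\big(\mu_i-M_i,\dv(\chi\widetilde\bJ_i)\big)=\int_\Omega\frac{\chi\,\widetilde m_i}{\sqrt{m_i}}\,\nabla M_i\cdot Z_i.
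\]
Therefore,
\begin{align*}
I_{3,i}={}&-\|Z_i\|^2+\int_\Omega\Big(\frac{\chi\,\widetilde m_i}{\sqrt{m_i}}-\sqrt{m_i}\Big)\nabla M_i\cdot Z_i\\
&+\big(\mu_i-M_i-L_i,\dv(\chi\widetilde\bJ_i)\big)-\big(L_i,\dv((1-\chi)\widetilde\bJ_i)\big).
\end{align*}
The expression in the large parentheses is bounded by $C|z|$. The functions $1-\chi$ and $\chi_i'(\varphi_i)$ vanish unless $|z|\ge c>0$, so they are bounded by $C|z|^2$. Set
\[
q=|\dv\widetilde\bJ_i|+|\nabla\varphi_i||\widetilde\bJ_i|.
\]
Then $q\in L^2(0,T;L^4)$, because $\dv\widetilde\bJ_i=\partial_t\Phi_i+\bU\cdot\nabla\Phi_i$ and $\widetilde\bJ_i\in L^4(0,T;L^\infty)$. Hence
\[
I_{3,i}\le-\tfrac12\|Z_i\|^2+C\|\nabla M_i\|_4^2\|z\|_4^2+C\|q\|_4(1+\|L_i\|)\|z\|_8^2\le-\tfrac12\|Z_i\|^2+\ell\,\mathcal R.
\]

\emph{Step 4: conclusion.} We add a multiple of $\|z(t)\|^2$ to \eqref{rel}, use Korn's inequality, and take $\gamma$ small. This yields
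\[
\mathcal R(t)\le\int_0^t\ell\,\mathcal R+C\iint_{Q_t}|\nabla\bU||\nabla z|^2.
\]
For $p\ge4$, we have $\|\nabla\bU\|_p\le C\sqrt p\,\|\bU\|_{H^2}$. By interpolation,
\[
\int_\Omega|\nabla\bU||\nabla z|^2\le\|\nabla\bU\|_p\|\nabla z\|^{2-4/p}\|\nabla z\|_4^{4/p}\le C\sqrt p\,\|\bU\|_{H^2}\big(1+\|\nabla z\|_4^2\big)\mathcal R^{1-2/p}.
\]
Since $\mathcal R$ is bounded, we obtain $\mathcal R(t)\le\sqrt p\int_0^t\ell\,\mathcal R^{1-2/p}$, with $\ell\in L^1(0,T)$ independent of $p$. Thus
\[
\mathcal R\le\big(2p^{-1/2}\|\ell\|_{L^1(0,T)}\big)^{p/2}.
\]
Letting $p\to\infty$ gives $\mathcal R=0$. This proves (ii) and completes the proof of Theorem \ref{main}. \qed

\appendix
\section{Chain Rules}

\begin{lemma}\label{chain}
Let $\bv\in\mathcal U_T$ and $\bj\in L^2(Q_T)$. Let $h\in\mathcal F_T$ satisfy the first equation in \eqref{sc}, and let $t\in[0,T]$.
\begin{itemize}
\item[\rm(a)] If $S\in C^2(\R)$ and $S''$ is bounded, then $\big[\int_\Omega S(h)\big]_0^t=\iint_{Q_t}S''(h)\,\bj\cdot\nabla h$.
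\item[\rm(b)] Let $\Xi\in C^3(\R)$ have bounded derivatives of orders one to three. If $k=\Xi(h)\in L^2(0,T;H^3)$ and $\nabla h\in L^6(Q_T)$, then
\[
\Big[\tfrac12\|\nabla k\|^2\Big]_0^t=-\iint_{Q_t}\nabla\bv:\nabla k\otimes\nabla k-\iint_{Q_t}\bj\cdot\nabla\big(\Xi'(h)\Delta k\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the usual chain rule in $L^2(0,T;V)\cap H^1(0,T;V^*)$, together with $\int_\Omega\bv\cdot\nabla S(h)=0$.

For (b), the same chain rule gives, for smooth $\zeta$,
\[
\langle\partial_tk,\zeta\rangle=-(\bv\cdot\nabla k,\zeta)+(\Xi'(h)\bj,\nabla\zeta)+(\Xi''(h)\,\bj\cdot\nabla h,\zeta).
\]
Thus $\partial_tk\in L^2(0,T;V^*)+L^{3/2}(Q_T)$. By \eqref{gn2}, $\Delta k\in L^2(0,T;V)\cap L^3(Q_T)$. Let $e^{\tau\Delta}$ be the Neumann heat semigroup. Then
\[
\Big[\tfrac12\|\nabla e^{\tau\Delta}k\|^2\Big]_0^t=-\int_0^t\langle\partial_tk,e^{2\tau\Delta}\Delta k\rangle.
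\]
The semigroup is strongly continuous on $V$ and on $L^3(\Omega)$, and $k(t)\in V$ for every $t$. We may therefore let $\tau\to0$. It remains to use $(\bv\cdot\nabla k,\Delta k)=-\int_\Omega\nabla\bv:\nabla k\otimes\nabla k$.
\end{proof}

The hypotheses of (b) hold for every $h\in\mathcal X_T$, by \eqref{gn2}.

\section{Weighted Inequalities for the Limit Problem}

\begin{lemma}\label{bernis}
Let $h\in W$ satisfy $|h|<a$ almost everywhere, and put $d=a^2-h^2$. Then
\begin{equation}\label{b1}
\int_\Omega\frac{|\nabla h|^4}{d^2}\le C\|D^2h\|^2.
\end{equation}
Suppose in addition that \eqref{Y} holds for all $\chi\in C_c^\infty(-a,a)$, with a field $Y$ such that $dY\in L^2(\Omega)$. Then
\begin{equation}\label{b2}
\int_\Omega\Big(|\nabla h|^2|D^2h|^2+\frac{|\nabla h|^6}{d^2}\Big)\le C\big(\|dY\|^2+\|D^2h\|^2\big).
\end{equation}
The constant $C$ depends only on $a$ and $\Omega$.
\end{lemma}

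\begin{proof}
For $R>0$, put
\[
\omega=\min\{|\nabla h|^2,R\},\qquad I=\int_\Omega\omega|D^2h|^2<\infty.
\]
Let $B$ be either $|\nabla h|$ or $\omega$. In both cases $|\dv(B^2\nabla h)|\le CB^2|D^2h|$. With $y=a\pm h+\delta$ and $\delta>0$, the Neumann condition gives
\[
\int_\Omega\frac{B^2|\nabla h|^2}{y^2}=\pm\int_\Omega\frac{\dv(B^2\nabla h)}y\le C\int_\Omega\frac{B^2|D^2h|}y.
\]
We apply the Cauchy--Schwarz inequality, let $\delta\to0$, and add the estimates for the two signs. The choice $B=|\nabla h|$ gives \eqref{b1}. Since $\omega^2\le\omega|\nabla h|^2$, the choice $B=\omega$ gives
\begin{equation}\label{b3}
\int_\Omega\frac{\omega^2|\nabla h|^2}{d^2}\le CI.
\end{equation}

Let $\chi_\delta$ be as in \eqref{cut}, and set $X=\chi_\delta(h)\,\omega\nabla h$. Then $X\in H^1$ and $X\cdot\bn=0$. If $\kappa$ denotes the curvature of $\partial\Omega$, then
\[
-\int_\Omega X\cdot Y=\int_\Omega\Delta h\dv X=\int_\Omega D^2h:\nabla X+\int_{\partial\Omega}\kappa\,X\cdot\nabla h.
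\]
The first equality is \eqref{Y}, applied with a cutoff equal to $1$ near $\operatorname{supp}\chi_\delta$. For $h\in W\cap H^3$, the second follows by integrating by parts twice and differentiating $\partial_\bn h=0$ along the boundary. For fixed $X$, it extends to $h\in W$ by density.

Since $\omega$ is a nondecreasing function of $|\nabla h|^2$, we have $D^2h:\nabla(\omega\nabla h)\ge\omega|D^2h|^2$. The term containing $\chi_\delta'$ is at most
\[
CR\int_{\{d\le2\delta\}}\frac{|\nabla h|^2}{d}\,|D^2h|,
\]
which tends to zero with $\delta$ by \eqref{b1}. Hence
\[
I\le\int_\Omega\omega|\nabla h||Y|+C\int_{\partial\Omega}\omega|\nabla h|^2.
\]
By \eqref{b3}, the first term is at most $CI^{1/2}\|dY\|$. By the trace theorem in $W^{1,1}(\Omega)$, the second is at most $CI^{1/2}\|\nabla h\|_4^2+C\|\nabla h\|_4^4$. Moreover, $\|\nabla h\|_4^4\le C\|D^2h\|^2$ by \eqref{b1}. Therefore
\[
I\le C\big(\|dY\|^2+\|D^2h\|^2\big).
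\]
Letting $R\to\infty$ here and in \eqref{b3} gives \eqref{b2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADG} H. Abels, D. Depner, H. Garcke, On an incompressible Navier--Stokes/Cahn--Hilliard system with degenerate mobility, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).
\bibitem{AGGi} H. Abels, H. Garcke, A. Giorgini, Global regularity and asymptotic stabilization for the incompressible Navier--Stokes--Cahn--Hilliard model with unmatched densities, Math. Ann. 389 (2024).
\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities, Math. Models Methods Appl. Sci. 22 (2012).
\bibitem{Be} F. Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in: Nonlinear Problems in Applied Mathematics, SIAM, 1996.
\bibitem{BF} F. Bernis, A. Friedman, Higher order nonlinear degenerate parabolic equations, J. Differential Equations 83 (1990).
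\bibitem{Bo} F. Boyer, Mathematical study of multi-phase flow under shear through order parameter formulation, Asymptot. Anal. 20 (1999).
\bibitem{BEHL} A. Brunk, H. Egger, O. Habrich, M. Luk\'a\v cov\'a-Medvid'ov\'a, Relative energy estimates for the Cahn--Hilliard equation with concentration dependent mobility, arXiv:2102.05704.
\bibitem{CGGG} M. Conti, P. Galimberti, S. Gatti, A. Giorgini, New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior, arXiv:2410.22234.
\bibitem{CGR} M. Conti, A. Giorgini, G. Ricchi, Global weak solutions to the Cahn--Hilliard equation with degenerate mobility and singular diffusion, arXiv:2608.06371.
\bibitem{CFM} F. Cornalba, J. Fischer, E. Maringov\'a-Kokavcov\'a, preprint on the H\"older continuity of weak solutions to the two-dimensional thin-film equation, as cited in \cite{GGU}.
\bibitem{EG} C. M. Elliott, H. Garcke, On the Cahn--Hilliard equation with degenerate mobility, SIAM J. Math. Anal. 27 (1996).
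\bibitem{EDAT} S. Engblom, M. Do-Quang, G. Amberg, A.-K. Tornberg, On diffuse interface modeling and simulation of surfactants in two-phase fluid flow, Commun. Comput. Phys. 14 (2013).
\bibitem{GGG} C. G. Gal, A. Giorgini, M. Grasselli, The separation property for 2D Cahn--Hilliard equations: local, nonlocal and fractional energy cases, Discrete Contin. Dyn. Syst. 43 (2023).
\bibitem{GGU} L. Giacomelli, G. Gr\"un, J. Utley, Integral inequalities for the thin-film equation in multiple space dimension: improvements and applications, preprint, cvgmt 7847.
\bibitem{GOW} M. Grasselli, B. Ouyang, H. Wu, Well-posedness of strong solutions for a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with a soluble surfactant, arXiv:2610.10009.
\bibitem{Gr} G. Gr\"un, On Bernis' interpolation inequalities in multiple space dimensions, Z. Anal. Anwend. 20 (2001), 987--998.
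\bibitem{LV} P.-L. Lions, C. Villani, R\'egularit\'e optimale de racines carr\'ees, C. R. Acad. Sci. Paris S\'er. I 321 (1995).
\bibitem{OGW} B. Ouyang, M. Grasselli, H. Wu, Global weak solutions of a thermodynamically consistent diffuse interface model for nonhomogeneous incompressible two-phase flows with a soluble surfactant, arXiv preprint, 2025.
\bibitem{Wu} H. Wu, A review on the Cahn--Hilliard equation: classical results and recent advances in dynamic boundary conditions, arXiv:2112.13812.
\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, USSR Comput. Math. Math. Phys. 3 (1963).
\end{thebibliography}

\end{document}
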